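\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\NP}{\textup{NP}}
\newcommand{\SP}{\textup{\#P}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\problem}[1]{\textup{\textsc{#1}}}
\newcommand{\problemdef}[3]{\par\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\problem{#1}}\\
\textbf{Instance:} & #2 \\
\textbf{Decide:} & #3
\end{tabular}\par\medskip}

\title{Tiling simply connected regions with nine rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Yang~\cite{PY} proved that tileability of simply connected regions
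is \NP-complete for a fixed set of at most $10^6$ rectangles.  The number
was later lowered to~$117$ and then to~$111$, each time by simulating Wang
tiles.  We give a short proof with nine explicit rectangles, by a direct
reduction from bin packing.  For the same nine rectangles, counting tilings
is \SP-complete.
\end{abstract}
\maketitle

\section{Introduction}

How hard it is to tile a region with a fixed set of tiles can depend on
whether the region has holes.  With holes, two bars are enough for
\NP-completeness~\cite{BNRR}.  Without holes, there is a polynomial time
algorithm for any two rectangles~\cite{KK,Rem}.  Pak and Yang~\cite{PY}
showed that the simply connected problem is nevertheless \NP-complete for
some set of at most $10^6$ rectangles.  Their bound was improved to~$117$
in~\cite{Yang} and to~$111$ in~\cite{YZ}.  The purpose of this paper is to
give a simple proof of their theorem, in the following stronger form.

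\begin{thm}[Main Theorem]\label{thm-main}
Let $\R$ consist of the nine rectangles \textup{(}width $\times$ height\textup{)}
\begin{gather*}
20\times10,\quad 21\times11,\\
10\times20,\quad 11\times20,\quad 12\times20,\quad 13\times20,\qquad
10\times21,\quad 12\times21,\quad 13\times21.
\end{gather*}
It is \NP-complete to decide whether a simply connected region can be tiled
with translates of these rectangles.
\end{thm}

Here is the idea.  Each tile is nearly a domino, and a region bounded by four
staircases forces the tiles into a herringbone pattern (see
Figure~\ref{fig}).  Reading $20\times10$ as~$0$ and $21\times11$ as~$1$, we
get an array whose row and column sums are prescribed by the boundary.  Such
an array matches rows with columns.  We group the rows into items and the
columns into bins, and the absence of the $11\times21$ tile prevents an item
from being divided between two bins.

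Tilings turn out to be in bijection with packings, so the counting theorem
of~\cite{PY} also holds with nine rectangles.

\begin{thm}\label{thm-sharp}
Counting the $\R$-tilings of a simply connected region is \SP-complete.
\end{thm}

Section~\ref{s:fin} compares the proof with the earlier ones and lists the
ideas that we borrow.

\section{Definitions and basic results}\label{s:def}

\subsection{Regions and tiles}
As in~\cite{PY}, a \emph{region} is a finite union of unit lattice squares
with connected interior, and is given by the list of its squares.  An
\emph{$\R$-tiling} is a dissection of the region into translates of
rectangles from~$\R$.  A region is \emph{orthogonally convex} if its squares
in each row, and in each column, are consecutive.

We call the first two tiles of~$\R$ \emph{horizontal} and the other seven
\emph{vertical}.  Thus $w\times h$ is a vertical tile if and only if
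\[
10\le w\le 13,\qquad 20\le h\le 21,\qquad (w,h)\ne(11,21).
\]
Lattice paths are written as words in the unit steps $\dN,\dS,\dE,\dW$, and
$[n]=\{1,\ldots,n\}$.

\subsection{Complexity}
Consider $k$ \emph{items} of sizes $a_1,\ldots,a_k$ and $\ell$ \emph{bins} of
sizes $b_1,\ldots,b_\ell$.  A \emph{packing} is a map $f:[k]\to[\ell]$ such
that $\sum_{t:f(t)=u}a_t=b_u$ for all $u\in[\ell]$.

\problemdef{Exact Bin Packing}
{Positive integers $a_1,\ldots,a_k,b_1,\ldots,b_\ell$ in unary, with $\sum a_t=\sum b_u$.}
{Whether there is a packing.}

\begin{thm}[{\cite[Theorem~4.4]{GJ}}]\label{thm-gj}
\problem{Exact Bin Packing} is \NP-complete, already when $k=3\ell$, all bins
have the same size~$b$, and $b/4<a_t<b/2$ for all~$t$.
\end{thm}

This is the classical strong \NP-completeness of \problem{$3$-Partition}.  It
is the only outside result used in the proof of the Main Theorem.

\section{Reduction lemmas}\label{s:lemmas}

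\subsection{Arrays}
Fix an instance of \problem{Exact Bin Packing}, and form the binary words
\[
r_1\ldots r_n\,=\,0\,1^{a_1}\,0\,1^{a_2}\,0\cdots0\,1^{a_k}\,0,
\qquad
c_1\ldots c_m\,=\,(0\,1^{b_1}\,0)(0\,1^{b_2}\,0)\cdots(0\,1^{b_\ell}\,0).
\]
For $1\le j<n$ and $1\le i<m$, let
\[
p_j=\begin{cases}
10&\text{if } r_jr_{j+1}=11,\\
12&\text{if } r_jr_{j+1}=10,\\
13&\text{if } r_jr_{j+1}=01,
\end{cases}
\qquad\qquad
q_i=\begin{cases}
20&\text{if } c_ic_{i+1}=01,\\
21&\text{otherwise.}
\end{cases}
\]

An \emph{array} $s=(s_{ij})$ has entries $0$ and~$1$, columns $i\in[m]$, and
rows $j\in[n]$ numbered upwards.  It is \emph{balanced} if every column~$i$
has sum~$c_i$ and every row~$j$ has sum~$r_j$.  Balanced arrays exist, since
the two words have equally many ones.  For $1\le i<m$ and $1\le j<n$, put
\begin{equation}\label{eq-wh}
w_{ij}=p_j+\sum_{i'\le i}\bigl(s_{i'j}-s_{i',j+1}\bigr),
\qquad
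h_{ij}=q_i+\sum_{j'\le j}\bigl(s_{i+1,j'}-s_{ij'}\bigr).
\end{equation}
In a balanced array, both sums lie in $\{-1,0,1\}$.  We call an array
\emph{valid} if it is balanced and every $w_{ij}\times h_{ij}$ is a vertical
tile.

\subsection{Two reductions}

\begin{lem}[First Reduction Lemma]\label{lem-first}
Packings are in bijection with valid arrays.
\end{lem}

\begin{lem}[Second Reduction Lemma]\label{lem-second}
One can construct in polynomial time a simply connected region~$\Ga$ whose
$\R$-tilings are in bijection with valid arrays.
\end{lem}

\section{Proof of the First Reduction Lemma (Lemma~\ref{lem-first})}

The rows in the block $1^{a_t}$ \emph{belong to item}~$t$, and the columns in
the block $1^{b_u}$ \emph{belong to bin}~$u$.  The ones of a balanced array
match the rows of the items with the columns of the bins.  Given a
packing~$f$, let $s^f$ be the balanced array which matches the columns of
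each bin with the rows of the items in that bin, in increasing order.
Different packings give different arrays.  We show that the arrays $s^f$ are
exactly the valid ones.

\subsection{From packings to valid arrays}
Let $s=s^f$.  If $c_ic_{i+1}=01$, the second sum in~\eqref{eq-wh} is $0$
or~$1$.  Otherwise it is $0$ or~$-1$, because either column $i+1$ is zero, or
its one is higher than the one in column~$i$.  Hence $h_{ij}\in\{20,21\}$ in
all cases.

If $r_jr_{j+1}$ is $10$ or $01$, then $w_{ij}\in\{12,13\}$.  If
$r_jr_{j+1}=11$, then rows $j$ and $j+1$ belong to the same item, so they are
matched with consecutive columns $i_0$ and $i_0+1$.  Then $w_{ij}=10$ for
$i\ne i_0$, while for $i=i_0$ we get the tile $11\times20$.  Thus $s$ is
valid.

\subsection{From valid arrays to packings}
Let $s$ be valid, and let rows $j$ and $j+1$ belong to the same item, so that
$p_j=10$.  Between any two consecutive bins there is an index~$i$ with
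$c_i=c_{i+1}=0$, and there $h_{ij}=21$.  Since $9\times21$ and $11\times21$
are not tiles, $w_{ij}=10$.  By~\eqref{eq-wh}, the ones in rows $j$ and $j+1$
lie on the same side of column~$i$.  Therefore all rows of an item~$t$ are
matched with columns of a single bin~$f(t)$.  As bin~$u$ has $b_u$ columns,
$f$ is a packing.

Finally, let columns $i$ and $i+1$ belong to the same bin, and let the one in
column $i+1$ be in row~$j$.  If the one in column~$i$ were higher, we would
have $h_{ij}=22$.  So the matching is increasing on each bin, and
$s=s^f$.~\qed

\section{Proof of the Second Reduction Lemma (Lemma~\ref{lem-second})}

\subsection{The region}
Given an array~$s$, define
\begin{align*}
x_{ij}&=-(p_1+\dots+p_{j-1})+20\,i+(s_{1j}+\dots+s_{ij})
   &&(0\le i\le m,\ 1\le j\le n),\\
y_{ij}&=\phantom{-}(q_1+\dots+q_{i-1})+10\,j+(s_{i1}+\dots+s_{ij})
   &&(1\le i\le m,\ 0\le j\le n).
\end{align*}
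For balanced~$s$, let $\pi(s)$ be the collection of rectangles
\begin{align*}
H_{ij}&=[x_{i-1,j},\,x_{ij}]\times[y_{i,j-1},\,y_{ij}]
   &&(1\le i\le m,\ 1\le j\le n),\\
V_{ij}&=[x_{i,j+1},\,x_{ij}]\times[y_{ij},\,y_{i+1,j}]
   &&(1\le i<m,\ 1\le j<n);
\end{align*}
see Figure~\ref{fig}.  Here $H_{ij}$ has size $(20+s_{ij})\times(10+s_{ij})$,
and $V_{ij}$ has size $w_{ij}\times h_{ij}$, with $w_{ij},h_{ij}>0$.

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[x=0.047cm,y=0.047cm,
  declare function={
  XX(\x,\y)=20*\x-13*(\y>1)-10*(\y>2)-12*(\y>3)-13*(\y>4)-12*(\y>5)
     +(\y==5)*(\x>1)+(\y==2)*(\x>4)+(\y==3)*(\x>5);
  YY(\x,\y)=10*\y+21*(\x-1)-(\x>1)-(\x>4)
     +(\x==2)*(\y>4)+(\x==5)*(\y>1)+(\x==6)*(\y>2);}]
\foreach \ii in {1,...,7}{\foreach \jj in {1,...,6}{
  \draw[fill=black!12] ({XX(\ii-1,\jj)},{YY(\ii,\jj-1)})
     rectangle ({XX(\ii,\jj)},{YY(\ii,\jj)});}}
\foreach \ii/\jj in {2/5,5/2,6/3}{
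  \draw[fill=black!60] ({XX(\ii-1,\jj)},{YY(\ii,\jj-1)})
     rectangle ({XX(\ii,\jj)},{YY(\ii,\jj)});}
\foreach \ii in {1,...,6}{\foreach \jj in {1,...,5}{
  \pgfmathtruncatemacro{\ww}{XX(\ii,\jj)-XX(\ii,\jj+1)}
  \node at ({XX(\ii,\jj)-\ww/2},{YY(\ii,\jj)+10}) {\tiny\ww};}}
\node at (10,5) {\tiny $H_{11}$};
\node at (-50,55) {\tiny $H_{1n}$};
\node at (130,129) {\tiny $H_{m1}$};
\node at (70,179) {\tiny $H_{mn}$};
\node at (-42,20) {$\lambda$};
\node at (-12,132) {$\lambda$};
\node at (88,48) {$\rho$};
\node at (125,165) {$\rho$};
\end{tikzpicture}
\caption{The tiling $\pi(s)$ for items of sizes $2,1$ and bins of sizes
$1,2$.  The dark tiles are the entries $s_{25}=s_{52}=s_{63}=1$.  The
vertical tiles are labeled by their widths.}
\label{fig}
\end{figure}

Put $p'_j=p_j+r_j-r_{j+1}$ and $q'_i=q_i+c_{i+1}-c_i$.  Note that $p'_j>0$
and $q'_i\in\{20,21\}$.  Consider two paths from the origin, each made of two
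staircases:
\begin{align*}
\lambda&=\bigl(\dN^{10}\,\dW^{p_1}\,\dN^{10}\cdots\dW^{p_{n-1}}\,\dN^{10}\bigr)
  \bigl(\dE^{20}\,\dN^{q'_1}\,\dE^{20}\cdots\dN^{q'_{m-1}}\,\dE^{20}\bigr),\\
\rho&=\bigl(\dE^{20}\,\dN^{q_1}\,\dE^{20}\cdots\dN^{q_{m-1}}\,\dE^{20}\bigr)
  \bigl(\dN^{10}\,\dW^{p'_1}\,\dN^{10}\cdots\dW^{p'_{n-1}}\,\dN^{10}\bigr).
\end{align*}
They do not depend on~$s$, and they end at the same point.  Let $\Ga$ be the
union of the unit squares lying to the right of~$\lambda$ and to the left
of~$\rho$.  It can be computed in time polynomial in $m$ and~$n$, and so in
the length of the unary instance.

\begin{sublem}\label{sl-region}
The set $\Ga$ is a simply connected, orthogonally convex region with boundary
$\lambda\cup\rho$.  For every balanced array~$s$, the rectangles of $\pi(s)$
form a dissection of~$\Ga$.
\end{sublem}

\begin{proof}
Move a point from left to right at a non-integer height.  The number of
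rectangles containing it goes up by one at each left side, and down by one at
each right side.  For $0<i<m$ and $1<j<n$, the right sides of $H_{ij}$ and
$V_{ij}$ make up the segment $\{x_{ij}\}\times[y_{i,j-1},y_{i+1,j}]$.  So do
the left sides of $V_{i,j-1}$ and $H_{i+1,j}$, and these four sides cancel.
For $j=1$ and $j=n$, one of the four is missing.  What remains is:
\begin{itemize}
\item an increase at the left sides of the $H_{1j}$, and at the segments
$\{x_{in}\}\times[y_{in},y_{i+1,n}]$;
\item a decrease at the segments $\{x_{i1}\}\times[y_{i0},y_{i+1,0}]$, and at
the right sides of the~$H_{mj}$.
\end{itemize}
Since $s$ is balanced and its first and last rows and columns are zero, these
are the vertical edges of $\lambda$ and of~$\rho$, respectively.  The moving
point crosses each path at most once, and the number is never negative.
Hence it is $1$ in~$\Ga$ and $0$ elsewhere, which proves the second claim.

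Each $V_{ij}$ shares a segment with each of $H_{ij}$, $H_{i,j+1}$,
$H_{i+1,j}$ and $H_{i+1,j+1}$, so $\Ga$ has connected interior.  Thus
$\lambda$ and $\rho$ meet only at their ends, and form a simple closed curve
bounding~$\Ga$.  This curve consists of four staircases, and crosses each row
and each column of squares at most twice.  This gives the first claim.
\end{proof}

By the sublemma, $\pi(s)$ is an $\R$-tiling of~$\Ga$ whenever $s$ is valid.
Different arrays give different tilings: at the lexicographically first
$(i,j)$ where they differ, the two tiles $H_{ij}$ have the same lower left
corner and different sizes.  It remains to show that there are no other
tilings.

\subsection{Staircases}
Fix an $\R$-tiling $\pi$ of~$\Ga$.  A \emph{seam} is a lattice path which
runs along sides of tiles of~$\pi$.  For example, $\lambda$ and $\rho$ are
seams.  The \emph{edges} of a path are its maximal straight pieces.

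\begin{sublem}\label{sl-stairs}
Let each $*$ stand for some integer between $1$ and~$19$.
\begin{enumerate}
\item[(a)] In a seam $\dW\,\dN^*\,\dW^*\,\dN^*\cdots\dW^*\,\dN^*\,\dE$, every
vertical edge is the left side of a horizontal tile.
\item[(b)] In a seam $\dS\,\dE^*\,\dS^*\,\dE^*\cdots\dS^*\,\dE^*\,\dN$, every
horizontal edge is the bottom side of a vertical tile.
\end{enumerate}
\end{sublem}

\begin{proof}
We use only that each tile has a short side of length between $10$ and~$19$,
and a long side of length at least~$20$.  So, by reflection in the diagonal,
it suffices to prove~(a).

Let $e$ be the last vertical edge, and consider the unit squares adjacent
to~$e$ on the right.  The seam encloses them from below, from the left and
from above.  They lie in~$\Ga$ by orthogonal convexity, and the left sides of
the tiles covering them partition~$e$.  Since $e$ is shorter than~$20$, there
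is only one such tile, and it is horizontal.  Its bottom side has length at
least~$20$, so it extends east beyond the top of the previous vertical edge,
if there is one.  We may therefore end the seam with a step~$\dE$ after that
edge, and use induction.
\end{proof}

\subsection{Reading off the array}
Call the $i$-th edge $\dE^{20}$ of~$\rho$ the $i$-th \emph{floor}, and the
$i$-th edge $\dE^{20}$ of~$\lambda$ the $i$-th \emph{ceiling}.  They are at
heights $y_{i0}$ and $y_{i0}+10n+c_i$.

We construct an array $s$ from~$\pi$, one column at a time.  Suppose the
columns before the $i$-th are known, so that the numbers $x_{i-1,j}$ are
defined.  An \emph{$i$-th front} is a seam
$\dN^*\,\dW^*\cdots\dW^*\,\dN^*$ from the left end of the $i$-th floor to the
left end of the $i$-th ceiling, whose vertical edges have abscissas
$x_{i-1,1},\ldots,x_{i-1,n}$ and whose horizontal edges have lengths between
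$10$ and~$13$.  The first staircase of~$\lambda$ is a first front.  Given an
$i$-th front, we proceed in three steps.

\smallskip
\emph{Step 1: horizontal tiles.}
Extend the front by a unit step along the floor and a unit step along the
ceiling.  By Sublemma~\ref{sl-stairs}(a), its $j$-th vertical edge is the left
side of a horizontal tile.  Define $s_{ij}$ so that this tile has size
$(20+s_{ij})\times(10+s_{ij})$.  These tiles are then $H_{i1},\ldots,H_{in}$.
Their heights add up to $10n+c_i$, so column~$i$ has sum~$c_i$.  If $i=m$, we
stop.

\smallskip
\emph{Step 2: vertical tiles.}
We have $s_{i1}=0$, since otherwise $H_{i1}$ would cross the edge of~$\rho$
which rises from the right end of the floor.  Start at the top right corner
of~$H_{in}$, and go alternately south and east through the top right corners
of $H_{i,n-1},\ldots,H_{i1}$.  Then make one step north along~$\rho$.  The
horizontal edges of this seam have lengths $x_{ij}-x_{i,j+1}$.  These differ
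by at most~$1$ from the lengths in the front, so they lie between $9$
and~$14$.  By Sublemma~\ref{sl-stairs}(b), for each $j<n$ there is a vertical
tile~$T_j$ with bottom side $[x_{i,j+1},x_{ij}]\times\{y_{ij}\}$.

We also have $s_{in}=0$.  Otherwise $H_{in}$ extends one unit beyond the
ceiling, and we can prefix the seam with a step $\dS$ along~$\lambda$ and a
step $\dE$ along the top of~$H_{in}$.  Sublemma~\ref{sl-stairs}(b) would then
give a tile of width~$1$.

\smallskip
\emph{Step 3: the next front.}
Let the top of~$T_j$ be at height~$z_j$, and let the next floor and ceiling
be at heights $z_0$ and~$z_n$.  Then $z_j-y_{ij}\in\{20,21\}$ for all
$0\le j\le n$, as this difference is $q_i$, the height of~$T_j$, or~$q'_i$.
Since $y_{ij}-y_{i,j-1}\in\{10,11\}$, we get
\[
z_{j-1}>y_{ij}\qquad\text{and}\qquad 9\le z_j-z_{j-1}\le12
\qquad\text{for all } j\in[n].
\]
Hence the segment $\{x_{ij}\}\times[z_{j-1},z_j]$ lies on the right side
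of~$T_j$ if $j<n$, and on~$\lambda$ if $j=n$.  These segments and the top
sides of the~$T_j$ form a seam.  It joins the left ends of the next floor and
ceiling, because $s_{i1}=s_{in}=0$.  So it is an $(i+1)$-st front.  Step~1 for
this front gives $z_j=y_{i+1,j}$, that is, $T_j=V_{ij}$.

\smallskip
We have obtained an array $s$ with column sums~$c_i$, such that all $H_{ij}$
and $V_{ij}$ are tiles of~$\pi$.  Since $c_m=0$, the tile $H_{mj}$ is level
with the $j$-th edge $\dN^{10}$ of~$\rho$, whose abscissa is
$x_{0j}+20m+r_j$.  As $H_{mj}\subseteq\Ga$, row~$j$ has sum at most~$r_j$.
But the sum of all entries is $\sum c_i=\sum r_j$, so equality holds in every
row, and $s$ is balanced.  It is valid because the $V_{ij}$ are vertical
tiles.  By Sublemma~\ref{sl-region}, the tiles of $\pi(s)$ already
cover~$\Ga$, so $\pi=\pi(s)$.~\qed

\section{Proof of theorems}

\subsection{Proof of Theorem~\ref{thm-main}}
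A tiling can be written down and verified in time polynomial in the area, so
the problem is in~\NP.  By Lemmas~\ref{lem-first} and~\ref{lem-second}, an
instance of \problem{Exact Bin Packing} has a packing if and only if the
simply connected region~$\Ga$ has an $\R$-tiling.  Now apply
Theorem~\ref{thm-gj}.~\qed

\subsection{Proof of Theorem~\ref{thm-sharp}}
The problem is in~\SP, and by the two lemmas it suffices to show that
counting packings is \SP-hard.  Valiant~\cite{Val} proved that counting
perfect matchings in bipartite graphs is \SP-complete under polynomial time
Turing reductions.  We pass from matchings to packings by the device
of~\cite[Theorem~4.3]{GJ}; see also~\cite{DSW}.

Take a bipartite graph without isolated vertices, with both parts indexed
by~$[d]$, and let $K=10d^2$.  Each edge $(u,v)$ gives a bin of size
$5K+2u+2dv$.  Each vertex gives as many items as its degree, and one of them
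is \emph{marked}.  The items of a left vertex~$u$ have size
$2K+2u+\varepsilon$, and those of a right vertex~$v$ have size
$3K+2dv-\varepsilon$, where $\varepsilon=1$ for marked items and
$\varepsilon=0$ otherwise.

Comparing multiples of~$K$, we see that a bin must hold one left item and one
right item.  By parity, both or neither are marked.  Since $u+dv$ determines
$(u,v)$, they come from the two ends of the edge.  So the bins with marked
items form a perfect matching, and the other items of each vertex are
distributed arbitrarily over its other edges, one to each.  The number of
packings is therefore the number of perfect matchings times
$\prod_z(\deg z-1)!$, where $z$ runs over all vertices.~\qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
The proofs in~\cite{PY,Yang,YZ} have two stages.  First, a variant of
\problem{SAT} is encoded by Wang tiles, with gadgets for variables, clauses,
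wires and crossovers, and with further tiles that steer each crossover into
place.  Second, the Wang tiles are simulated by rectangles.  In~\cite{PY},
this is done by forcing a pattern of five rectangles and perturbing it by
powers of~$5$.

From~\cite{PY} we take the idea of storing information in small perturbations
of a tiling that is forced by the boundary.  The simplification has two
sources.  The herringbone pattern is forced by one local argument
(Sublemma~\ref{sl-stairs}), which applies to the perturbed tiles directly.
And in bin packing any item may go to any bin, so there is no wiring to
prescribe: the tiling itself chooses where a row meets a column.

\subsection{}
Sublemma~\ref{sl-stairs} adapts the folklore observation that one domino can
force all the others along a staircase.  Arrays with prescribed row and
column sums are the subject of discrete tomography; for tiling problems in
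which such sums are part of the input, see~\cite{CCDW}.  Reductions from
\problem{$3$-Partition} are standard for puzzles in which the pieces are part
of the input~\cite{DD}.

\subsection{}
By Sublemma~\ref{sl-region}, both theorems hold even for orthogonally convex
regions.  Abrahamsen and Stade~\cite{AS} proved that \emph{packing} $2\times2$
squares is \NP-hard for this class of regions.

\subsection{}
Pak and Yang conjectured in~\cite{PY} that three rectangles suffice for
\NP-completeness.  We do not settle this conjecture.  Unless
$\textup{P}=\NP$, R\'emila's algorithm~\cite{Rem} and Theorem~\ref{thm-main}
place the smallest possible number between $3$ and~$9$.

\end{document}
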